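\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rem}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\begin{document}

\title[Non-linearizability of the Navier--Stokes equations]{Differential
constraints, non-linearizability and disintegration of the Navier--Stokes
equations}
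\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incompressible Navier--Stokes equations have no Cole--Hopf
transformation in any dimension $d\geq 2$. No analytic substitution of finite
order, invertible or not, produces their general solution from a linear system.
Nor can that solution be reached by solving finitely many linear equations and
equations in fewer variables.

We also show that every additional differential constraint destroys all the
viscous degrees of freedom of a flow, and that any number of distinct generic
flows are differentially independent.
\end{abstract}

\maketitle

Hopf \cite{Hopf} and Cole \cite{Cole} solved the Burgers equation by the
substitution $u=-2\nu\nabla\psi/\psi$, where $\psi$ satisfies the heat equation.
It is an old question whether some substitution does the same for the
incompressible Navier--Stokes equations
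\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \Div u=0 .
\end{equation}
The known analogues stop short of this. That of Ohkitani \cite{Ohk} leads to heat
equations with a potential which depends on the solution; see \cite{BSNR} for a
recent compressible version, and \cite{ElM} for the refutation of a claimed
linearization.

In the negative direction, invertible point and contact linearizations are
detected by symmetries \cite{KB}, and the local symmetries of \eqref{NS} in
dimension three were determined in \cite{GY}. The Cole--Hopf substitution is not
invertible, however, and falls outside that criterion. Resonant terms appear in
the normal form of Foias and Saut \cite{FS,FHS}, which concerns a nonlocal change
of variables near the state of rest. We know of no earlier result which excludes
non-invertible substitutions of arbitrary order, from arbitrary linear systems
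with variable coefficients.

In this article we answer the question negatively, and we determine all
differential-algebraic relations between generic solutions of \eqref{NS}.

\medskip
\textbf{Generic flows and viscous rank.} Fix $d\geq2$. Differential fields have
characteristic $0$ and carry commuting derivations
$\partial_t,\partial_1,\dots,\partial_d$. We fix such a field $K$, a nonzero
constant $\nu\in K$ and a force $f\in K^d$. For instance, $K$ may be a field of
meromorphic functions of $(t,x)$. We write $K\langle c\rangle$ for the
differential field generated by a tuple $c$.

A \emph{flow} is the velocity $u$ of a solution of \eqref{NS} in a differential
extension of $K$. It is \emph{generic over $K$} if the only polynomial
differential equations over $K$ which it satisfies are those satisfied by all
flows.

Give $\partial_t$ order two and each $\partial_a$ order one, so that the heat
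operator has principal symbol
\[ h=\tau-\nu|\xi|^2,\qquad |\xi|^2=\xi\cdot\xi . \]
Given a finite tuple $c$, linearize at $c$ all the polynomial differential
equations over $K$ which it satisfies. The \emph{viscous rank} $\mu(c/K)$ is the
multiplicity of the paraboloid $h=0$ in the characteristic variety of this linear
system (Definition \ref{def-rank}). A generic solution of the heat equation has
viscous rank one. Solutions of ordinary differential equations, of the Laplace
equation and of the Euler equations have viscous rank zero.

\begin{thmx}\label{A}
Let $u$ be a flow. If $u$ is generic over $K$, then $\mu(u/K)=d-1$. Otherwise
$\mu(u/K)=0$.
\end{thmx}

Thus no differential constraint, of any order, retains even one viscous mode. In
particular there is no counterpart of the irrotational solutions of the vector
Burgers equation.

\medskip
\textbf{Non-linearizability.} Call an extension $K'\subset K'\langle c\rangle$
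\emph{elementary} in each of the following cases:
\begin{itemize}
\item[(i)] $c$ is a finite tuple with $\mu(c/K')=0$;
\item[(ii)] $c$ is any solution of a linear equation $\Lambda c=g$, where
$\Lambda$ is a nonzero partial differential operator with coefficients in $K'$
and $g\in K'$;
\item[(iii)] $c$ is a differential indeterminate over $K'$, that is, an arbitrary
function.
\end{itemize}
Case (i) includes algebraic operations, quadratures, exponentials, and the
solution of any algebraic system whose solutions depend on functions of fewer than
$d$ variables. Case (ii) includes heat and Poisson equations. The next statement
is an irreducibility theorem of the kind proved by Nishioka \cite{Nis} and Umemura
\cite{Ume} for the first Painlev\'e equation.

\begin{thmx}\label{B}
Let $K=K_0\subset K_1\subset\dots\subset K_n$ be a tower of elementary extensions.
A flow which is generic over $K$ remains generic over $K_n$. In particular, no
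flow with entries in $K_n$ is generic over $K$.
\end{thmx}

We also treat analytic substitutions, which may change the independent variables.
Take $\nu\in\C^*$ and $f$ analytic. Let $\Lambda\psi=0$ be a linear system with
analytic coefficients in $d+1$ variables $y$, with any number of equations and
unknowns, and let $\psi_0$ be a local analytic solution. Consider a substitution
\begin{equation}\label{subst}
(t,x)=X(y,j^k\psi),\qquad u=\Phi(y,j^k\psi),
\end{equation}
where $X$ and $\Phi$ are analytic near the $k$-jets of $\psi_0$, and
$y\mapsto X(y,j^k\psi_0(y))$ is locally invertible. Assume that the equations
\eqref{flow} below, which express that $u$ is a flow, are formal consequences of
$\Lambda\psi=0$ and its derivatives. The differential of the substitution at
$\psi_0$ is then a linear differential operator $\mathsf A$. It maps solutions of
$\Lambda\varphi=0$ to solutions of the linearized Navier--Stokes equations. A
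linearization of \eqref{NS} would have to produce the general solution of the
latter.

\begin{thmx}\label{C}
For every such substitution, each component of $\mathsf A\varphi$ is annihilated by
a linear differential operator, independent of $\varphi$, whose principal symbol
is not divisible by $h$. These equations are not all consequences of the
linearized Navier--Stokes equations. Hence no substitution \eqref{subst}
linearizes \eqref{NS}.
\end{thmx}

These theorems concern operations of finite order in the given number of
independent variables. They say nothing about linearizations on function spaces,
such as Carleman's, or about the regularity problem.

\medskip
\textbf{Disintegration.} A B\"acklund transformation is a differential relation
between two solutions, and a superposition formula is a relation between three or
more. For generic flows, compared at the same point of space-time, there are none.

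\begin{thmx}\label{D}
Let $u^1,\dots,u^r$ be pairwise distinct flows, each generic over $K$. Then each
$u^i$ is generic over $K\langle u^j: j\neq i\rangle$.
\end{thmx}

For ordinary differential equations, statements of this form are known for
instance for generic Painlev\'e equations \cite{NP}. The inviscid Burgers equation
has recently been studied from this model-theoretic standpoint by Kowalski
\cite{Kow}. We record one more consequence, which rules out linearizations in the
opposite direction, from flows to solutions of a linear equation.

\begin{corx}\label{E}
Let $u$ be a flow generic over $K$, and let $c\in K\langle u\rangle\setminus K$.
Then $\mu(c/K)=d-1$, and $c$ satisfies no nontrivial linear partial differential
equation over $K$.
\end{corx}

\medskip
\textbf{Resonances.} Differentiating a relation once gives a subobject of the
linearized equation. This technique is familiar for ordinary differential
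equations from Pillay and Ziegler \cite{PZ} and Jaoui \cite{Jao}. We differentiate
twice. Two viscous waves with orthogonal covectors force a third one, and we show
that the polarizations allowed by any system of relations are closed under this
interaction (Proposition \ref{main}). An algebraic study of the interaction then
gives all four theorems.

The use of resonant interaction coefficients as obstructions goes back to
Poincar\'e and, for wave equations, to Zakharov and Schulman \cite{ZS}; see also
the symbolic method in \cite{MN}. Interactions of high-frequency waves on a
variable background are used in inverse problems \cite{KLU}. Our task is to make
the obstruction apply to relations of unbounded order with arbitrary coefficients.
For this we use algebraic microlocalization \cite{AVV}.

\medskip
\textbf{Organization of the article.} The first section defines the viscous rank
and constructs generic flows. The second contains three lemmas on the interaction
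of two waves. The third proves the main proposition, and the fourth deduces the
results stated above.

\tableofcontents

\section{Viscous rank}

We first attach a multiplicity to linear systems and then, through K\"ahler
differentials, to solutions of nonlinear ones.

\subsection{Filtered modules}
Let $F\supset K$ be a differential field and let
$R=F[\partial_t,\partial_1,\dots,\partial_d]$ be its ring of differential
operators, filtered by the order defined above. It is a Noetherian domain, and
$S=\gr R=F[\tau,\xi]$ is commutative. We denote principal symbols by $\sigma$. Let
$\Sigma\subset S$ be the multiplicative set of homogeneous elements not divisible
by the prime $h$. Substituting $\tau=\nu|\xi|^2$ identifies the residue field of
$S$ at $(h)$ with $F(\xi)$.

Modules are left modules. Filtrations are increasing, exhaustive and indexed by
$\Z$. For a finitely generated $R$-module $M$ with a good filtration, put
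\[ \mu(M)=\operatorname{length}_{S_{(h)}}(\gr M)_{(h)}\in\mathbb N\cup\{\infty\}. \]
This number does not depend on the good filtration and is additive in short exact
sequences. Moreover, good filtrations induce good filtrations on submodules and
quotients. See \cite[Appendix D]{HTT} for these facts. Enlarging $F$ does not
change $\mu$, since $h$ remains prime.

\begin{lem}\label{basic}
Let $M$ be a finitely generated $R$-module and $m\in M$.
\begin{itemize}
\item[(1)] If $\mu(M)<\infty$, then $Tm=0$ for some $T\neq0$. If $\mu(M)=0$, one
can take $\sigma(T)\in\Sigma$.
\item[(2)] Let $L_1,\dots,L_n$ be elements of a free module with a basis of
prescribed degrees, and suppose that their symbols are linearly independent over
$S$. Then $\sum C_aL_a$ has degree $\max_a(\ord C_a+\deg L_a)$. Its symbol is the
sum of the products $\sigma(C_a)\sigma(L_a)$ of that degree.
\end{itemize}
\end{lem}

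\begin{proof}
Write $Rm=R/J$. If $J=0$, then $\mu(Rm)=\infty$. If $\mu(Rm)=0$, then
$\gr J\not\subset(h)$. This gives (1). In (2), the terms of top degree cannot
cancel.
\end{proof}

\subsection{First and second derivatives of a relation}
Let $F=K\langle c\rangle$, where $c=(c_1,\dots,c_n)$. The space
$M=\Omega_{F/K}$ of K\"ahler differentials is an $R$-module generated by the
$dc_\alpha$, with $\partial\,dx=d\,\partial x$ \cite{Joh}.

\begin{defn}\label{def-rank}
The \emph{viscous rank} of $c$ over $K$ is $\mu(c/K)=\mu(\Omega_{K\langle c\rangle/K})$.
\end{defn}

In characteristic zero, a tower of fields $K\subset K'\subset F$ gives an exact
sequence $0\to F\otimes_{K'}\Omega_{K'/K}\to\Omega_{F/K}\to\Omega_{F/K'}\to0$.
Consequently
\begin{equation}\label{additive}
\mu(c,c'/K)=\mu(c/K)+\mu(c'/K\langle c\rangle),\qquad
\mu(c'/K\langle c\rangle)\leq\mu(c'/K).
\end{equation}

\begin{exam}
Suppose that the derivatives of $c$ of order at most $n$ generate a field of
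transcendence degree $O(n^{d-1})$ over $K$. Then the support of $\gr M$ has
dimension less than $d$, so $\mu(c/K)=0$. This is the meaning of ``depending on
functions of fewer than $d$ variables'' in the introduction.
\end{exam}

The derivations act on $M\otimes_FM$ and on $\Sym^2_FM$ by the Leibniz rule. The
map
\[ \iota:\Sym^2_FM\to M\otimes_FM,\qquad mm'\mapsto m\otimes m'+m'\otimes m, \]
is $R$-linear. Let $N$ be the kernel of the map $R^n\to M$,
$e_\alpha\mapsto dc_\alpha$. If a differential polynomial $\Theta$ over $K$
vanishes at $c$, its linearization $\Theta'$ at $c$ belongs to $N$. Its Hessian
\[ \Theta''=\sum_{x,x'}\frac{\partial^2\Theta}{\partial x\,\partial x'}(c)\;dx\otimes dx' \]
belongs to $M\otimes_FM$. Here $x$ and $x'$ run over the derivatives of the
$c_\alpha$.

\begin{lem}\label{second}
There is an $R$-linear map $\II:N\to M\otimes_FM$ such that
$\II(\Theta')=\Theta''$ for every such $\Theta$.
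\end{lem}

\begin{proof}
Let $J$ be the kernel of the multiplication $F\otimes_KF\to F$. It is a
differential ideal, and an $R$-module through the left factor. We have $J/J^2=M$.
Since $F$ is formally smooth over $K$, we also have $J^2/J^3=\Sym^2_FM$. Put
$\delta=1\otimes c-c\otimes1$. For $P\in N$, the element $P\delta$ lies in $J^2$,
and we set $\II(P)=-\iota(P\delta\bmod J^3)$. The required identity is the Taylor
expansion of $\Theta(c\otimes1+\delta)=0$ modulo $J^3$.
\end{proof}

\subsection{Flows}\label{sec-flows}
A tuple $u\in F^d$ is a flow if and only if
\begin{equation}\label{flow}
\Div u=0,\qquad \curl(\partial_tu+u\cdot\nabla u-\nu\Delta u-f)=0,
\end{equation}
where $\curl g=(\partial_ag_b-\partial_bg_a)_{a,b}$. Indeed, \eqref{flow} is the
compatibility condition needed to adjoin indeterminates $\partial_t^np$, $n\ge0$,
with the gradients prescribed by \eqref{NS}.

The operator $\cP=\Delta-\nabla\Div$ kills curl-free fields. Its symbol is
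$|\xi|^2\Pi_\xi$, where $\Pi_\xi$ is the orthogonal projection onto $\xi^\perp$.
Every flow therefore satisfies
\begin{equation}\label{reduced}
(\partial_t-\nu\Delta)\Delta u+\cP(u\cdot\nabla u)=\cP f .
\end{equation}
For $w\in M^d$, where $M$ is any $R$-module, the linearization and the Hessian of
\eqref{reduced} are
\begin{align*}
L_uw&=(\partial_t-\nu\Delta)\Delta w+\cP(u\cdot\nabla w+w\cdot\nabla u)\in M^d,\\
Q(w)&=\cP\sum_{a}\bigl(w_a\otimes\partial_aw+\partial_aw\otimes w_a\bigr)\in(M\otimes_FM)^d .
\end{align*}
The operator $L_u$ has order four, and its symbol is $h|\xi|^2$ times the identity.

\begin{lem}\label{linearized}
Let $u\in F^d$ be a flow. Let $M_u$ be the module with generators
$w_1,\dots,w_d,\pi$ and with the linearization of \eqref{NS} at $u$ as relations.
The submodule $Rw$ generated by the $w_a$ satisfies $\mu(Rw)=d-1$.
\end{lem}

\begin{proof}
Give the $w_a$ degree $0$ and $\pi$ degree $1$. The symbols of the $d+1$ relations
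form the matrix
$\left(\begin{smallmatrix}h\,\mathrm{Id}&\xi\\ {}^t\xi&0\end{smallmatrix}\right)$,
whose determinant is $-h^{d-1}|\xi|^2$. By Lemma \ref{basic}(2), $\gr M_u$ is its
cokernel, so $\mu(M_u)=d-1$. In $M_u/Rw$ the generator $\pi$ is killed by
$\partial_1$, so this quotient has $\mu=0$.
\end{proof}

\begin{lem}\label{generic}
Generic flows exist over $K$ and have viscous rank $d-1$. If $u$ is generic over
an extension $K'$ of $K$, then $K'\{u\}=K'\otimes_KK\{u\}$, where braces denote the
differential algebra generated by $u$.
\end{lem}

\begin{proof}
Introduce the unknowns $\partial_1u_a$ for $a\geq2$. Solve the divergence equation
for $\partial_1u_1$, and the momentum equations with $a\ge2$ for $\partial_1^2u_a$.
Solve the first momentum equation for $\partial_1p$, using
$\partial_1^2u_1=-\sum_{a\geq2}\partial_a\partial_1u_a$. This puts \eqref{NS} in
Cauchy--Kovalevskaya form with respect to $x_1$.

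The universal differential $K$-algebra generated by a solution $(g,p)$ is thus a
polynomial ring. Its variables are the derivatives with respect to
$t,x_2,\dots,x_d$ of $g_1,\dots,g_d,\partial_1g_2,\dots,\partial_1g_d,p$. In
particular it is a domain, and its formation commutes with extension of $K$. In
its fraction field, $g$ is a generic flow. The module of differentials of that
field is $M_g$, so $\mu(g/K)=d-1$ by Lemma \ref{linearized}. Finally, a flow is
generic exactly when it has the same ideal of relations as $g$.
\end{proof}

\section{Resonant interactions}

This section is purely algebraic. We may and do assume in its proofs that $F$ is
algebraically closed, since the hypotheses and conclusions are unaffected by
extension of scalars.

\subsection{The interaction of two waves}
Let $\xi$ and $\eta$ be $d$-tuples of variables, and put $\kappa=\xi+\eta$. The
\emph{resonance variety} is the irreducible quadric
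\[ \Gamma=\{\xi\cdot\eta=0\}. \]
For $\kappa$ and $\theta$ with $|\theta|^2\neq0$, the formulas
\begin{equation}\label{param}
\xi=\frac{\kappa\cdot\theta}{|\theta|^2}\,\theta,\qquad\eta=\kappa-\xi
\end{equation}
define a point of $\Gamma$. Each of the maps $\xi,\eta,\kappa$ is thus dominant on
$\Gamma$. Any nonzero rational function of one of them restricts to a nonzero
rational function on $\Gamma$.

From now on $\xi^\perp$ denotes the orthogonal of $\xi$ in $F(\xi)^d$. The scalar
product is nondegenerate on it. For $v,v'\in\xi^\perp$, put
\[ q(v,v')=(v(\xi)\cdot\eta)\,v'(\eta)+(v'(\eta)\cdot\xi)\,v(\xi),\qquad
b(v,v')=\Pi_\kappa\, q(v,v')\big|_\Gamma . \]

\begin{lem}\label{nonzero}
If $v\neq0$ and $v'\neq0$, then $b(v,v')\neq0$.
\end{lem}

\begin{proof}
On $\Gamma$, the vector $n=|\eta|^2\xi-|\xi|^2\eta$ is orthogonal to $\kappa$.
Hence
\[ n\cdot b(v,v')=n\cdot q(v,v')=(|\eta|^2-|\xi|^2)\,(v(\xi)\cdot\eta)\,(v'(\eta)\cdot\xi). \]
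The first factor does not vanish identically on $\Gamma$. Neither does the second,
because $\eta$ runs over the hyperplane orthogonal to $\xi$, on which the scalar
product is nondegenerate. The third is treated in the same way.
\end{proof}

\subsection{Subspaces and endomorphisms which respect the interaction}

\begin{lem}\label{generate}
Let $V\subset\xi^\perp$ be a nonzero $F(\xi)$-subspace spanned by homogeneous
vectors. Suppose that $y(\kappa)\cdot b(v,v')=0$ for all $v,v'\in V$ and all
$y\in V^\perp$. Then $V=\xi^\perp$.
\end{lem}

\begin{proof}
This is clear if $d=2$, so let $d\geq3$. Let $y\in V^\perp\cap\xi^\perp$ be a
polynomial vector, and let $v\in V$ be a homogeneous polynomial vector. The
hypothesis with $v'=v$ says that
\[ (\kappa\cdot v(\xi))\,(y(\kappa)\cdot v(\eta))+(\kappa\cdot v(\eta))\,(y(\kappa)\cdot v(\xi))=0
\quad\text{on }\Gamma . \]
Substitute \eqref{param}. Then $\xi$ is proportional to $\theta$, and $\eta$ is
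proportional to $\theta'=\theta-|\theta|^2\kappa/(\kappa\cdot\theta)$. By
homogeneity the identity holds with $(\theta,\theta')$ in place of $(\xi,\eta)$.
In this form it extends to all $(\kappa,\theta)$ with $\kappa\cdot\theta\neq0$.

If $\theta\neq0$ is isotropic, then $\theta'=\theta$. We obtain
$(\kappa\cdot v(\theta))(y(\kappa)\cdot v(\theta))=0$ as a polynomial in $\kappa$.
Therefore
\begin{equation}\label{isotropic}
y\cdot v(\theta)=0\quad\text{for every isotropic }\theta\in F^d\setminus\{0\}.
\end{equation}

Choose $v$ not divisible by $|\xi|^2$, and an isotropic $\theta_0\ne0$ such that
$c=v(\theta_0)\neq0$. By \eqref{isotropic}, the constant vector $c$ is orthogonal
to $V^\perp\cap\xi^\perp$, so it lies in $V+F(\xi)\xi$. Hence
$|\xi|^2c-(c\cdot\xi)\xi$ belongs to $V$. Applying \eqref{isotropic} to this vector
gives $y\cdot\theta=0$ for all isotropic $\theta$ with $c\cdot\theta\neq0$. These
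span $F^d$, since the isotropic cone is irreducible and lies in no hyperplane.
Thus $y=0$, and $V=\xi^\perp$.
\end{proof}

\begin{lem}\label{automorphism}
Let $\alpha$ be an $F(\xi)$-linear automorphism of $\xi^\perp$, homogeneous of
degree zero in $\xi$. If $\alpha(\kappa)\,b(v,v')=b(\alpha v,\alpha v')$ for all
$v,v'\in\xi^\perp$, then $\alpha$ is the identity.
\end{lem}

\begin{proof}
By bilinearity, the identity holds at a general point $(\xi,\eta)$ of $\Gamma$ for
all vectors $v\perp\xi$ and $v'\perp\eta$. Keep $v$ and $v'$ fixed and replace
$\eta$ by $\varepsilon\eta$, which does not change $\alpha(\eta)$. Both sides are
regular at $\varepsilon=0$, where the identity becomes
\[ (v'\cdot\xi)\,\alpha(\xi)v=(\alpha(\eta)v'\cdot\xi)\,\alpha(\xi)v . \]
So the vector $\alpha(\eta)v'-v'$, which is orthogonal to $\eta$, is also
orthogonal to a general $\xi\perp\eta$. It is therefore zero.
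\end{proof}

\section{Symbols of differential relations}

The second derivative of a relation may have much higher order than its
linearization. Microlocalization along $h=0$ allows us to control this order and
to compute the leading term.

\subsection{Microlocalization}
We use the following result of \cite{AVV}.

\begin{prop}\label{micro}
Let $M$ be an $R$-module with a good filtration. There are a filtered $R$-module
$\widehat M$ and a filtration-preserving $R$-linear map $M\to\widehat M$ which
induces, on associated graded modules, the localization map
$\gr M\to\Sigma^{-1}\gr M$.
\end{prop}

We recall the construction. In the Rees ring of $R$ modulo a power of its central
parameter, the homogeneous lifts of $\Sigma$ form an Ore set. One localizes the
corresponding quotients of the Rees module of $M$, takes their graded inverse
limit, and sets the parameter equal to $1$.

Put $G=\gr\widehat M=\Sigma^{-1}\gr M$, and let $G[h]$ be the kernel of $h$ on $G$.
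With the tensor product filtration,
$\gr(\widehat M\otimes_F\widehat M)=G\otimes_FG$. This is a module over
$S\otimes_FS=F[\zeta,\zeta']$, where $\zeta=(\tau,\xi)$ and $\zeta'=(\tau',\eta)$.
By the Leibniz rule, $T\in R$ acts on it as multiplication by
$\sigma(T)(\zeta+\zeta')$.

\begin{lem}\label{injective}
If $T\neq0$, multiplication by $\sigma(T)(\zeta+\zeta')$ is injective on
$G\otimes_FG$.
\end{lem}

\begin{proof}
The only homogeneous primes of $S$ disjoint from $\Sigma$ are $0$ and $(h)$. So $G$
has a finite filtration whose quotients are shifts of $\Sigma^{-1}S$ or
$\Sigma^{-1}(S/h)$. The tensor product of two such quotients is a localization of
a polynomial ring over $F$. The element $\sigma(T)(\zeta+\zeta')$ is nonzero in
that ring, because the map $(\xi,\eta)\mapsto(\nu|\xi|^2+\nu|\eta|^2,\xi+\eta)$ is
dominant. Injectivity passes to extensions.
\end{proof}

\subsection{Main proposition}\label{sec-main}
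Fix the following data:
\begin{itemize}
\item flows $u^1,\dots,u^r\in F^d$ and an $R$-module $M$ with a good filtration;
\item vectors $w^i\in M^d$ with $L_{u^i}w^i=0$ and $\Div w^i=0$;
\item integers $s_i$ such that the image of $w^i$ in $\widehat M^d$ has order at
most $s_i$.
\end{itemize}
Let $\bar w^i\in G^d$ be the class of $w^i$ in degree $s_i$. The two equations give
$h|\xi|^2\bar w^i=0$ and $\xi\cdot\bar w^i=0$. As $|\xi|^2\in\Sigma$, the entries of
$\bar w^i$ lie in $G[h]$. A \emph{polarization} is a vector
\[ v=(\lambda(\bar w^1),\dots,\lambda(\bar w^r))\in(\xi^\perp)^r, \]
where $\lambda:G[h]\to F(\xi)$ is $\Sigma^{-1}S$-linear. Such maps $\lambda$
separate the elements of $G[h]$, since $G[h]$ is free over the graded field
$\Sigma^{-1}(S/h)$.

Let $E=(R^d)^r$, with basis vectors $e^i_a$ of degree $s_i$. Let $L^i_a\in E$ be the
$a$-th row of $L_{u^i}$, placed in the $i$-th block. It has degree $s_i+4$ and
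symbol $h|\xi|^2e^i_a$. The quotient $E/\sum RL^i_a$ has finite $\mu$, so it is a
torsion module.

\begin{defn}
An element $P\in E$ is \emph{admissible} if there are $z\in M\otimes_FM$ and
operators $T\neq0$ and $C^i_a$ such that
\begin{equation}\label{admissible}
TP=\sum_{i,a}C^i_aL^i_a,\qquad Tz=\sum_{i,a}C^i_a\,Q(w^i)_a .
\end{equation}
\end{defn}

\begin{prop}\label{main}
Let $P\neq0$ be admissible, with symbol $(\rho^1,\dots,\rho^r)\in(S^d)^r$. Let $I$
be the set of indices $i$ for which $s_i$ is maximal. For all polarizations $v$
and $v'$, the rational function
\[ \Psi=\frac1{\xi\cdot\eta}\sum_{i\in I}
\rho^i(\nu|\xi|^2+\nu|\eta|^2,\kappa)\cdot\Pi_\kappa\,q(v^i,v'^i) \]
belongs to the subring $F(\xi)\otimes_FF(\eta)$ of $F(\xi,\eta)$. In particular,
\begin{equation}\label{closure}
\sum_{i\in I}\rho^i(\nu|\kappa|^2,\kappa)\cdot b(v^i,v'^i)=0\quad\text{on }\Gamma .
\end{equation}
\end{prop}

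\begin{proof}
Put $s=\max s_i$ and $m=\ord T+\deg P$. By Lemma \ref{basic}(2), the operator
$C^i_a$ has order at most $m-s_i-4$. Its class $c^i_a\in S$ in that degree
satisfies
\begin{equation}\label{symbolC}
c^i_a\,h\,|\xi|^2=\sigma(T)\rho^i_a .
\end{equation}

We now work in $\widehat M\otimes_F\widehat M$. The element $Q(w^i)_a$ has order at
most $2s_i+3$, so $C^i_aQ(w^i)_a$ has order at most $m+s_i-1$. Hence $Tz$ has order
at most $m+s-1$. By Lemma \ref{injective}, $z$ has order at most $\deg P+s-1$. Let
$\bar z$ be its class in that degree. Only the indices in $I$ contribute to the
top degree, so
\begin{equation}\label{symbolz}
\sigma(T)(\zeta+\zeta')\,\bar z=\sum_{i\in I}\sum_a c^i_a(\zeta+\zeta')\,\bar Q^i_a ,
\end{equation}
where $\bar Q^i_a$ is the class of $Q(w^i)_a$ in degree $2s+3$. The right side lies
in $G[h]\otimes_FG[h]$, so it is killed by $h\otimes1$ and by $1\otimes h$. By Lemma
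\ref{injective} the same holds for $\bar z$. Therefore
$\bar z\in G[h]\otimes_FG[h]$.

Let $\lambda$ and $\lambda'$ define $v$ and $v'$, and apply
$\lambda\otimes\lambda'$ to \eqref{symbolz}, writing $\eta$ for the variable in the
second factor. The vector $\bar Q^i$ becomes $|\kappa|^2\Pi_\kappa q(v^i,v'^i)$,
and $\zeta+\zeta'$ becomes $(\nu|\xi|^2+\nu|\eta|^2,\kappa)$. At this point $h$
takes the value $-2\nu\,\xi\cdot\eta$, and $\sigma(T)$ takes a nonzero value. Using
\eqref{symbolC} and dividing by $\sigma(T)$, we find
\[ \Psi=-2\nu\,(\lambda\otimes\lambda')(\bar z)\in F(\xi)\otimes_FF(\eta). \]
An element of this ring has a denominator of the form $A(\xi)B(\eta)$, which is
prime to $\xi\cdot\eta$. So $\Psi$ has no pole along $\Gamma$, and this is
\eqref{closure}.
\end{proof}

\subsection{Two special cases}\label{sec-cases}
The first case serves for Theorems \ref{A} and \ref{D}. Take
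$F=K\langle u^1,\dots,u^r\rangle$, $M=\Omega_{F/K}$ and $w^i=du^i$. Write $M=E/N$.
Choose any integers $s_i$, and give $M$ the quotient filtration, so that
$\gr M=\gr E/\gr N$.

Every $P\in N$ is admissible. Indeed, there is $T\neq0$ satisfying the first
equation of \eqref{admissible}. The second then holds with $z=\II(P)$, by Lemma
\ref{second} applied to \eqref{reduced}.

Here $G$ is generated by the entries of the $\bar w^i$, so $G=G[h]$. The
polarizations therefore form the space
\[ V=\{v\in F(\xi)^{dr}:\ \sigma(P)(\nu|\xi|^2,\xi)\cdot v=0\text{ for all }P\in N\}
\subset(\xi^\perp)^r, \]
which is dual to the $F(\xi)$-vector space $(\gr M)_{(h)}$. Thus
\begin{equation}\label{dimV}
\dim_{F(\xi)}V=\mu(u^1,\dots,u^r/K).
\end{equation}
If all $s_i$ are zero, $V$ is spanned by vectors whose entries are homogeneous of
one and the same degree. In that case \eqref{closure} says that
$(b(v^i,v'^i))_i$ satisfies the linear equations of $V$, taken at $\kappa$.

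The second case serves for Theorems \ref{B} and \ref{C}. Here $r=1$, and
admissibility does not depend on any choice of filtration.

\begin{lem}\label{split}
Let $u\in F^d$ be a flow, $M$ a finitely generated $R$-module, and $w\in M^d$ a
solution of $L_uw=0$ and $\Div w=0$. Suppose that for each $a$ there is $T_a\in R$
such that $\sigma(T_a)\in\Sigma$ and $T_ae_a$ is admissible. Then $\mu(Rw)=0$.
\end{lem}

\begin{proof}
Choose a good filtration on $M$, and suppose that $\mu(Rw)>0$. Then some element of
$Rw$ has a symbol which is not killed by $\Sigma$. So the images of the $w_a$ do
not all lie in every step of the filtration of $\widehat M$. Let $s_1$ be the
least integer bounding their orders. Then $\bar w\neq0$, and there is a
polarization $v\neq0$. Equation \eqref{closure} for $T_ae_a$ says that the $a$-th
entry of $b(v,v)$ vanishes. This holds for all $a$, contrary to Lemma
\ref{nonzero}.
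\end{proof}

\section{Generic Navier--Stokes flows}

We now combine Proposition \ref{main} with the lemmas of Section 2.

\subsection{Proof of Theorem \ref{A}}
By Lemma \ref{generic}, it suffices to show that a flow $u$ with $\mu(u/K)>0$ is
generic. Use the first case of \S\ref{sec-cases}, with $r=1$ and $s_1=0$. We have
$V\neq0$ by \eqref{dimV}. Equation \eqref{closure} and Lemma \ref{generate} then
give $V=\xi^\perp$.

Let $N_0\subset S^d$ be the submodule generated by $\xi$ and the vectors
$h(\xi_ae_b-\xi_be_a)$. These are the symbols of the linearized equations
\eqref{flow}, so $N_0\subset\gr N$ for every flow. We show that equality holds for
$u$. Let $\rho=\sigma(P)$, where $P\in N$ is nonzero.

First, $\rho$ is orthogonal to $\xi^\perp$ on $h=0$, so it is proportional to $\xi$
there. As $\xi_1,\dots,\xi_d$ are coprime, we can write
\[ \rho=c\,\xi+h\rho',\qquad c\in S,\quad\rho'\in S^d . \]

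Second, apply Proposition \ref{main} with $v=v'=(\xi_2,-\xi_1,0,\dots,0)$. We have
\[ \Pi_\kappa q=q-\frac{\kappa\cdot q}{|\kappa|^2}\,\kappa,\qquad
\kappa\cdot q=-2(\xi_1\eta_2-\xi_2\eta_1)^2 . \]
Both $\kappa\cdot q$ and a denominator of $\Psi$ of the form $A(\xi)B(\eta)$ are
prime to $|\kappa|^2$. Hence $|\kappa|^2$ divides
$\rho(\nu|\xi|^2+\nu|\eta|^2,\kappa)\cdot\kappa$. For a fixed isotropic $\kappa$,
the quantity $\nu|\xi|^2+\nu|\kappa-\xi|^2$ takes all values in $\overline F$. So
$\rho(\tau,\kappa)\cdot\kappa=0$ for every $\tau$ and every isotropic $\kappa$.
Since $|\xi|^2$ is squarefree, it divides $\rho\cdot\xi$ in $S$.

As $|\xi|^2$ is prime to $h$, it follows that $\rho'\cdot\xi=c'|\xi|^2$ for some
$c'\in S$. Then $\rho'-c'\xi$ is a syzygy of $\xi_1,\dots,\xi_d$, hence a
combination of the vectors $\xi_ae_b-\xi_be_a$. This proves that $\rho\in N_0$, so
$\gr N=N_0$.

For any flow, let $t_n$ be the transcendence degree over $K$ of its derivatives of
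order at most $n$. This is the dimension of the span of their differentials, so
\[ t_n=\dim_F(S^d/\gr N)_{\leq n}\leq\dim_F(S^d/N_0)_{\leq n}. \]
The right side does not depend on the flow, and equality holds for $u$. Let $g$ be
a generic flow. In the polynomial ring on the derivatives of order at most $n$,
the prime ideal of $g$ is contained in that of $u$. Since $t_n(u)\geq t_n(g)$, the
two ideals are equal. This holds for all $n$, so $u$ is generic. \qed

\subsection{Proof of Theorem \ref{B}}
By induction it suffices to treat one elementary extension
$K\subset K\langle c\rangle$. Let $u$ be generic over $K$. By Theorem \ref{A}, we
must show that $\mu(u/K\langle c\rangle)>0$. Put $F=K\langle u,c\rangle$ and
$M=\Omega_{F/K}$.

In case (i), \eqref{additive} gives
$\mu(u/K\langle c\rangle)=\mu(u,c/K)\geq\mu(u/K)>0$.

In case (iii), $R\,dc$ is free and $R\,du$ is torsion, so their intersection is
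zero. Therefore $\Omega_{F/K\langle c\rangle}=M/R\,dc$ is isomorphic to $R\,du$,
and the viscous rank is unchanged.

In case (ii), suppose that $\mu(u/K\langle c\rangle)=0$. Present $M$ as a quotient
of $R^d\oplus Re_0$ by a submodule $N$, with $e_0\mapsto dc$. By Lemma
\ref{basic}(1), for each $a$ there is an element
\[ T_ae_a+B_ae_0\in N\quad\text{with}\quad\sigma(T_a)\in\Sigma . \]
Let $z_a$ be its image under $\II$. The rows $L_b$ of $L_u$ and the element
$\Lambda e_0$ lie in $N$, and they generate a submodule with torsion quotient. So
there are operators $T\neq0$, $C_b$ and $C_0$ such that
\[ T(T_ae_a+B_ae_0)=\sum_bC_bL_b+C_0\Lambda e_0 . \]
In particular $TT_ae_a=\sum C_bL_b$. The equation $\Lambda c=g$ is linear, so
$\II(\Lambda e_0)=0$. Applying $\II$ gives $Tz_a=\sum C_bQ(du)_b$. Thus each
$T_ae_a$ is admissible, and Lemma \ref{split} gives $\mu(R\,du)=0$. This
contradicts $\mu(u/K)=d-1$.

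Finally, a flow with entries in $K_n$ has viscous rank zero over $K_n$, so it is
not generic over $K_n$. \qed

\subsection{Proof of Theorem \ref{C}}
After a change of the coordinates $y$, we may assume that $X(y,j^k\psi_0(y))=y$.
The system remains linear. Let $F$ be the field of germs of meromorphic functions
at the point under consideration, and let $u_0\in F^d$ be the flow given by
$\psi_0$. Substitute $\psi=\psi_0+\varepsilon\varphi$ in \eqref{subst}, and solve
for $y$ as a power series in $\varepsilon$. By Taylor's formula,
\[ u=u_0+\varepsilon\,\mathsf A\varphi+\varepsilon^2\,\mathsf B(\varphi,\varphi)+O(\varepsilon^3), \]
where $\mathsf A$ is a linear and $\mathsf B$ a bilinear differential operator with
coefficients in $F$.

Let $M$ be the $R$-module generated by the entries of $\varphi$, with relations
$\Lambda\varphi=0$. The algebra of differential polynomials in $\varphi$ modulo
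these relations is $\Sym_FM$. By hypothesis, the series above satisfies
\eqref{flow}, and hence \eqref{reduced}, in this algebra. Put
$w=\mathsf A\varphi\in M^d$ and $z=-\iota(\mathsf B(\varphi,\varphi))$. The
coefficients of $\varepsilon$ and $\varepsilon^2$ give
\[ \Div w=0,\qquad L_{u_0}w=0,\qquad L_{u_0}z=Q(w). \]
For each $a$, choose $T\neq0$ with $Te_a=\sum C_bL_b$. Evaluating on $z$ gives
$Tz_a=\sum C_bQ(w)_b$, so $e_a$ is admissible. By Lemma \ref{split},
$\mu(Rw)=0$.

Lemma \ref{basic}(1) now provides, for each $a$, an operator with symbol in
$\Sigma$ which kills $w_a$. If these $d$ equations all followed from the
linearized Navier--Stokes equations, the submodule in Lemma \ref{linearized} would
have $\mu=0$. But it has $\mu=d-1$. \qed

\subsection{Proof of Theorem \ref{D}}
Take a counterexample with $r$ minimal, so that $r\geq2$. By minimality and
\eqref{additive}, any $r-1$ of the flows have joint viscous rank $(r-1)(d-1)$. One
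of the flows is not generic over the others. Theorem \ref{A} and \eqref{additive}
therefore give
\begin{equation}\label{ranks}
\mu(u^1,\dots,u^r/K)=(r-1)(d-1),\qquad
\mu(u^i/K\langle u^j:j\neq i\rangle)=0\ \text{ for all }i .
\end{equation}
We use the first case of \S\ref{sec-cases}. For $s\geq0$, let $V_s$ be the space of
polarizations for the degrees $(s_1,\dots,s_r)=(0,\dots,0,s)$.

\smallskip
\emph{Step 1: no nonzero vector of $V_0$ is supported in a single block.} By
symmetry it is enough to treat the last block. Consider the following property.
\begin{itemize}
\item[$(*_s)$] For each $a$, some $P_a\in N$ has symbol $t_ae^r_a$ with
$t_a\in\Sigma$, for the degrees $(0,\dots,0,s)$.
\end{itemize}
Since $V_s$ is dual to $(\gr M)_{(h)}$, property $(*_s)$ is equivalent to the
vanishing of $v^r$ for all $v\in V_s$. By \eqref{ranks} and Lemma \ref{basic}(1),
$N$ contains for each $a$ an element whose last block is $T_ae^r_a$, with
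$\sigma(T_a)\in\Sigma$. Hence $(*_s)$ holds for large $s$.

Suppose that $(*_s)$ holds, with $s\geq1$. The first $r-1$ blocks of $P_a$ have
order at most $\deg t_a+s-1$. So, for the degrees $(0,\dots,0,s-1)$, the last block
of the symbol of $P_a$ is still $t_ae^r_a$. It follows that $V_{s-1}$ contains no
nonzero vector supported in the last block.

If moreover $s\geq2$, then $I=\{r\}$ for these degrees. Applying \eqref{closure} to
the $P_a$ gives $b(v^r,v^r)=0$ for all $v\in V_{s-1}$. By Lemma \ref{nonzero},
$v^r=0$, so $(*_{s-1})$ holds. By descending induction $(*_1)$ holds, and the
previous paragraph with $s=1$ completes this step.

\smallskip
\emph{Step 2: we have $r=2$ and $V_0=\{v^1=v^2\}$.} By Step 1, the projection of
$V_0$ to the first $r-1$ blocks is injective. By \eqref{dimV} and \eqref{ranks}, it
is onto $(\xi^\perp)^{r-1}$. Thus $V_0$ is a graph
\[ v^r=\sum_{i<r}\alpha_iv^i , \]
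where the $\alpha_i$ are endomorphisms of $\xi^\perp$, homogeneous of degree zero.
Each $\alpha_i$ is injective, again by Step 1. For the degrees $(0,\dots,0)$,
equation \eqref{closure} reads
\[ \sum_{i<r}\alpha_i(\kappa)\,b(v^i,v'^i)
=b\Bigl(\sum_{i<r}\alpha_iv^i,\ \sum_{i<r}\alpha_iv'^i\Bigr). \]
If $r\geq3$, let $v^1$ and $v'^2$ be nonzero, and let all the other free components
vanish. We get $b(\alpha_1v^1,\alpha_2v'^2)=0$, contrary to Lemma \ref{nonzero}. So
$r=2$, and Lemma \ref{automorphism} shows that $\alpha_1$ is the identity.

\smallskip
\emph{Step 3: we have $u^1=u^2$.} Keep the degrees $(0,0)$, and put $w=w^2-w^1$ and
$\delta=u^2-u^1\in F^d$. By Step 2, $\bar w^1=\bar w^2\neq0$. So $w$ has order at
most $-1$ in $\widehat M^d$. Subtracting the two linearized equations gives
\[ L_{u^2}w+\cP(\delta\cdot\nabla w^1+w^1\cdot\nabla\delta)=0 . \]
The operator $L_{u^2}$ has order four and its symbol kills $G$, so the first term
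has order at most $2$. The second term has order at most $3$. Its class in degree
$3$ is $(\delta\cdot\xi)|\xi|^2\bar w^1$, because $\xi\cdot\bar w^1=0$. If
$\delta\neq0$, then $(\delta\cdot\xi)|\xi|^2$ belongs to $\Sigma$, and this class is
nonzero. Hence $\delta=0$, which contradicts the assumption that the flows are
distinct. \qed

\subsection{Proof of Corollary \ref{E}}
Write $c=\Theta_1(u)/\Theta_2(u)$ with $\Theta_1(u),\Theta_2(u)\in K\{u\}$, and put
$K'=K\langle c\rangle$. If $u$ were generic over $K'$, Lemma \ref{generic} would
give $1\otimes\Theta_1(u)=c\otimes\Theta_2(u)$ in $K'\otimes_KK\{u\}$. This would
force $c\in K$. So $u$ is not generic over $K'$, and $\mu(u/K')=0$ by Theorem
\ref{A}. By \eqref{additive}, $\mu(c/K)=d-1$. By Theorem \ref{B}, the extension
$K\subset K'$ is not elementary, so $c$ satisfies no equation as in (ii). \qed

\begin{rem}
In the theory of differentially closed fields with $d+1$ commuting derivations,
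the generic flows realize a single stationary type. By Lemma \ref{generic}, its
nonforking extensions are the generic types over larger fields. Its forking
extensions have viscous rank zero by Theorem \ref{A}, so they are orthogonal to it
by case (i) of Theorem \ref{B}. The type is therefore regular. Theorem \ref{D} says
that its pregeometry is disintegrated, and that two realizations are dependent
only if they are equal.
\end{rem}

\end{document}
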